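\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainAgain}{Theorem \ref{thm:main}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\kk}{\underline{k}}
\newcommand{\Slide}{\mathrm{Slide}^{\omega}}
\newcommand{\Tour}{\mathrm{Tour}}
\newcommand{\Imp}{\mathrm{Imp}}
\newcommand{\Hyp}{\mathrm{Hyp}}
\newcommand{\asym}[2]{\left\langle\genfrac{}{}{0pt}{}{#1}{#2}\right\rangle}

\title[Sibling graphs of trees in $\Mbar_{0,n+3}$]{Sibling graphs and a direct bijection between slide trees and tournament trees}
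\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The multidegrees of the iterated Kapranov embedding of $\Mbar_{0,n+3}$ count two families of trivalent trees, the \textit{slide trees} and the \textit{tournament trees} of Gillespie, Griffin, and Levinson. Reimer-Berg found a recursive bijection between the two families. We give a direct bijection with a short, self-contained proof. Trees of either kind carry a natural labeling of their vertices, and joining the labels of each pair of siblings maps both families bijectively onto the same set of Cayley trees.
\end{abstract}

\maketitle

\section{Introduction}

The moduli space $\Mbar_{0,n+3}$ parameterizes stable rational curves with marked points $a,b,c,1,\ldots,n$. For each $i\in[n]=\{1,\ldots,n\}$ it carries an \textbf{omega class} $\omega_i$, obtained by pulling back the cotangent class $\psi_i$ from $\Mbar_{0,i+3}$. By a \textbf{composition of $n$} we mean a tuple $\kk=(k_1,\ldots,k_n)$ of nonnegative integers with sum $n$. Cavalieri, Gillespie, and Monin \cite{CGM} showed that the degree of $\omega_1^{k_1}\cdots\omega_n^{k_n}$ is a recursively defined number $\asym{n}{\kk}$, the \textbf{asymmetric multinomial coefficient}, and that it counts certain parking functions. Gillespie, Griffin, and Levinson then found two sets of trivalent trees with this cardinality, the \textbf{tournament trees} $\Tour(\kk)$ and the \textbf{slide trees} $\Slide(\kk)$.

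\begin{proposition}[From \cite{CGM,GGLslide,GGLtour}]\label{prop:known}
For every composition $\kk$ of $n$,
$$\int_{\Mbar_{0,n+3}}\omega_1^{k_1}\cdots\omega_n^{k_n}=\asym{n}{\kk}=|\Tour(\kk)|=|\Slide(\kk)|.$$
\end{proposition}

Products of more general pullbacks of $\psi$ classes are studied in \cite{BELL}, and the slide rule is extended to them by tropical methods in \cite{GLRS}. Pr\"ufer sequences are used to compute products of tropical $\psi$ classes in \cite{Hampe}.

The count of slide trees in Proposition \ref{prop:known} comes from a degeneration of hyperplane sections, and Problem 6.1 of \cite{GGLslide} asks for a combinatorial bijection between $\Tour(\kk)$ and $\Slide(\kk)$. The problem was solved by Reimer-Berg \cite[Theorem 1.2]{RB}, whose solution is the only earlier one we know. That proof realizes the recursion for $\asym{n}{\kk}$ on slide trees by two insertion algorithms. It checks case by case that they produce slide trees, introduces a statistic that locates the last edge inserted, and obtains surjectivity from Proposition \ref{prop:known}. The recursion is then unwound alongside the one for tournament trees from \cite{GGLtour}.

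We reprove the theorem with a different bijection, which can be stated in one step. Root each tree at the leaf $a$, and label every other leaf by its own name. In a slide tree, label an internal vertex by the slide label of the edge above it. In a tournament tree, label an internal vertex by the winner of the match played there. (The neighbor of $a$ needs no label.) In both cases, the \textbf{sibling graph} $G(T)$ is the graph on $\{b,c,1,\ldots,n\}$ with one edge for each internal vertex of $T$, joining the labels of its two children. See Figure \ref{fig:example}.

\begin{theorem}\label{thm:main}
Let $\kk$ be a composition of $n$. For each $T\in\Slide(\kk)$ there is exactly one $U\in\Tour(\kk)$ with $G(U)=G(T)$, and $T\mapsto U$ is a bijection from $\Slide(\kk)$ to $\Tour(\kk)$.
\end{theorem}

The proof uses only the definitions of the two sets. We show that on both sides the sibling graphs are the trees in which $b$ and $c$ are leaves, each $i\in[n]$ has degree $k_i+1$, and every branch at $i$ contains a vertex smaller than $i$.

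These trees are known in another context. After deleting $b$, they are the rooted trees all of whose edges are \textit{improper} in the sense of Shor \cite{Shor} and Dumont and Ramamonjisoa \cite{DR}. Chen and Guo \cite[Proposition 4.3]{CG} gave a bijection from such trees to increasing plane trees, which are a standard encoding of leaf-labeled binary trees. Lemma \ref{lem:binary} should be regarded as a version of their bijection. Lemma \ref{lem:step} and Definition \ref{def:labels} repackage the injectivity of slides and the slide labeling from \cite{GGLslide}. What we add is the link from improper trees to slides and to tournaments.

Section \ref{sec:background} defines the two families, and Section \ref{sec:improper} describes two ways of building improper trees. In Section \ref{sec:main} we match one with the slide rule and the other with tournaments, which proves Theorem \ref{thm:main}. In Section \ref{sec:recursion} we recover the recursive form of Reimer-Berg's theorem.

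\section{Background}\label{sec:background}

We use the order $a<b<c<1<\cdots<n$ and write $X_n=\{b,c,1,\ldots,n\}$. A tree with leaves $a,b,c,1,\ldots,n$ is \textbf{stable} if all its internal vertices have degree at least $3$, and \textbf{trivalent} if they all have degree $3$. We root such a tree at $a$ and draw the root at the top. For a vertex $v\neq a$, let $\min(v)$ be the smallest leaf weakly below $v$. All set partitions are unordered and have nonempty blocks.

\subsection{Slide trees}

The next two definitions are from \cite{GGLslide}.

\begin{definition}
Let $v$ be the parent of the leaf $i$ in a stable tree, and let $C$ be the set of children of $v$ other than $i$. An \textbf{$i$-slide} inserts a new vertex in the edge above $v$ and moves to it a proper subset of $C$, with their subtrees. This subset must contain the $x\in C$ for which $\min(x)$ is smallest.
\end{definition}

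\begin{definition}
Let $\kk=(k_1,\ldots,k_n)$ be any tuple of nonnegative integers. Begin with the trivalent tree on $a,b,c$. For $i=1,\ldots,n$ in turn, attach a leaf $i$ to an internal vertex and then perform $k_i$ successive $i$-slides. The set of all possible results is $\Slide(\kk)$.
\end{definition}

Each slide adds one internal edge, so these trees are trivalent when $\kk$ is a composition of $n$.

\subsection{Tournament trees}

The next two definitions are from \cite{GGLtour}. We speak of \textit{marks} on edges, to distinguish them from labels on vertices.

\begin{definition}
The \textbf{lazy tournament} of a trivalent tree begins with each leaf edge marked by its leaf, and repeats the following round until every edge is marked.
\begin{enumerate}
\item Among the vertices with exactly two marked edges, with marks $i<j$ say, choose the one for which $i$ is largest. A match is played at this vertex, and $j$ \textbf{wins} it.
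\item If the third edge at this vertex meets an edge with a mark $u$ such that $u>i$ and $u\neq j$, mark the third edge $i$. Otherwise, mark it $j$.
\end{enumerate}
\end{definition}

\begin{definition}
For a composition $\kk$ of $n$, the set $\Tour(\kk)$ consists of the trivalent trees in which $a$ and $b$ have a common neighbor and each $i\in[n]$ wins exactly $k_i$ matches.
\end{definition}

\section{Preliminaries on improper trees}\label{sec:improper}

Slide trees pass through stages that are not trivalent, so we need a mild generalization of trees on $X_n$. A \textbf{bicolored tree} on $X_n$ is a tree whose vertices are the elements of $X_n$, called white, and some unnamed black vertices, such that every edge has one end of each color. (Those without black leaves are the incidence graphs of hypertrees.)

\begin{definition}\label{def:imp}
Let $\kk$ be an $n$-tuple of nonnegative integers. Consider the following conditions.
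\begin{enumerate}[label=(I\arabic*)]
\item The vertices $b$ and $c$ are leaves, and each $i\in[n]$ has degree $k_i+1$.
\item For each $i\in[n]$, every component left by deleting $i$ contains an element of $X_n$ smaller than~$i$.
\end{enumerate}
Let $\Imp(\kk)$ be the set of trees with vertex set $X_n$ that satisfy both conditions, and let $\Hyp(\kk)$ be the set of bicolored trees on $X_n$ that satisfy both.
\end{definition}

A tree in $\Hyp(\kk)$ has no black leaf. Indeed, (I2) forbids one next to any $i\in[n]$, and one next to the leaf $b$ or $c$ would make the whole tree a single edge. In particular, each black vertex is determined by its set of neighbors.

\begin{lemma}\label{lem:subdivide}
If $\kk$ is a composition of $n$, then placing a black vertex in the middle of each edge is a bijection $\Imp(\kk)\to\Hyp(\kk)$.
\end{lemma}

\begin{proof}
Subdividing does not affect (I1) or (I2). By (I1), a tree in $\Hyp(\kk)$ has $2n+2$ edges. It therefore has $2n+3$ vertices, of which $n+1$ are black. The black degrees are at least $2$ and sum to $2n+2$, so they all equal $2$.
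\end{proof}

\subsection{Adding the largest vertex}

Let $H'$ be a bicolored tree on $X_{n-1}$, let $x$ be a black vertex, and let $P$ be a partition of the neighbors of $x$. To \textbf{split} $x$ along $P$, delete $x$, add a white vertex $n$, and for each block of $P$ add a black vertex adjacent to $n$ and to the members of that block. The result is a bicolored tree on $X_n$.

\begin{lemma}\label{lem:split}
For $n\geq1$, splitting is a bijection onto $\Hyp(\kk)$ from the set of triples $(H',x,P)$, where $H'\in\Hyp(k_1,\ldots,k_{n-1})$, $x$ is a black vertex of $H'$, and $P$ is a partition of the neighbors of $x$ into $k_n+1$ blocks.
\end{lemma}

\begin{proof}
A bicolored tree $H$ on $X_n$ satisfies (I1) and (I2) at the vertex $n$ exactly when $n$ has $k_n+1$ neighbors and none of them is a leaf. Equivalently, $H$ arises from some bicolored tree $H'$ on $X_{n-1}$ by splitting a black vertex $x$ along a partition $P$ with $k_n+1$ blocks. The triple $(H',x,P)$ is unique: contracting the edges at $n$ to a single black vertex gives $H'$ and $x$, and the neighbors of $n$ give the blocks of $P$.

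Now let $i<n$ be white. The contraction takes place inside one component of $H-i$, preserves the degree of $i$, and removes no white vertex except $n$, which is larger than $i$. So the conditions at $i$ hold in $H$ if and only if they hold in $H'$.
\end{proof}

\subsection{Joining two roots}

A rooted tree on a totally ordered vertex set is \textbf{improper} if, whenever $y$ is a child of $x$, some vertex weakly below $y$ is smaller than $x$. Condition (I2) is automatic for the component containing $b$. Hence the trees in $\Imp(\kk)$ are those obtained by attaching $b$ above the root of an improper tree on $\{c,1,\ldots,n\}$ in which each $i\in[n]$ has $k_i$ children. (The smallest vertex $c$ of such a tree cannot have a child.)

Let $B$ be a \textbf{binary tree} on a totally ordered set $S$, that is, a rooted tree with leaf set $S$ in which each internal vertex has two unordered children. A single leaf is allowed. Of two siblings, call the one with the smaller value of $\min$ \textbf{low} and the other \textbf{high}. Let $\rho(v)$ be the leaf reached from $v$ by always stepping to the high child. Let $R(B)$ be the graph on $S$ that joins $\rho(x)$ to $\rho(y)$ for each pair of siblings $x,y$, rooted at the value of $\rho$ on the root of $B$.

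\begin{lemma}\label{lem:binary}
The map $R$ is a bijection from binary trees on $S$ to improper trees on $S$. The number of children of $i$ in $R(B)$ is the number of internal vertices $v$ of $B$ with $\rho(v)=i$.
\end{lemma}

\begin{proof}
We induct on $|S|$, the case $|S|=1$ being trivial. For $|S|\geq 2$, a binary tree $B$ on $S$ amounts to its low and high subtrees $B'$ and $B''$. These are arbitrary binary trees on nonempty sets $S'$ and $S''$ with $S=S'\sqcup S''$ and $\min S\in S'$.

Improper trees decompose in the same way. Given improper trees on such sets $S'$ and $S''$, make the root of the first a child of the root of the second. The result is improper because $\min S\in S'$. Conversely, the root of an improper tree on $S$ is not $\min S$, so exactly one edge at the root leads toward $\min S$. Cutting this edge leaves two improper trees, since the subtree below each remaining edge is unchanged.

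By definition, $R(B)$ is obtained by joining $R(B')$ and $R(B'')$ in just this way, so $R$ is a bijection. The join gives one new child to $\rho(v)$, where $v$ is the root of $B$, and the second statement follows.
\end{proof}

\section{The main bijection}\label{sec:main}

\subsection{The sibling graph of a slide tree}

We first describe the $k_n$ final slides as a single move.

\begin{lemma}\label{lem:step}
Let $n\geq 1$ and $r=k_n$. Consider the triples $(T',v,P)$, where $T'\in\Slide(k_1,\ldots,k_{n-1})$, $v$ is an internal vertex of $T'$, and $P$ is a partition of the children of $v$ into $r+1$ blocks. The following is a bijection from these triples to $\Slide(\kk)$.
\begin{enumerate}
\item List the blocks as $P_0,\ldots,P_r$, in increasing order of the smallest leaf weakly below them.
\item Replace $v$ by a downward path $v_0,\ldots,v_r$. Hang $P_s$ from $v_s$ for each $s$, and hang the leaf $n$ from $v_r$.
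\end{enumerate}
\end{lemma}

\begin{proof}
Attach $n$ to $v$. The $r$ slides move sets $P_0,\ldots,P_{r-1}$ of old children of $v$ to new vertices $v_0,\ldots,v_{r-1}$, each below the one before, and leave a set $P_r$ beside the leaf $n$. The only constraints are that each $P_s$ is nonempty and contains the member of $P_s\cup\cdots\cup P_r$ with the smallest value of $\min$. This says exactly that $P_0,\ldots,P_r$ is a partition listed as in (1), so the image of our map is $\Slide(\kk)$. The map is injective because $v_r,\ldots,v_0$ can be recognized as the first $r+1$ vertices above the leaf $n$.
\end{proof}

Since a slide tree determines its triple, we may label it recursively.

\begin{definition}\label{def:labels}
Each leaf of $T\in\Slide(\kk)$ other than $a$ is labeled by its name, and the neighbor of $a$ is unlabeled. If $T$ comes from $(T',v,P)$, then $v_0$ takes the label of $v$ (if it has one), the vertices $v_1,\ldots,v_r$ are labeled $n$, and the other vertices keep their labels from $T'$.

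Let $H(T)$ be the graph with white vertices $X_n$ and one black vertex for each internal vertex $u$ of $T$, joined to the labels of the children of $u$.
\end{definition}

Moving the label of each internal vertex to the edge above it gives the slide labeling of \cite{GGLslide}.

\begin{proposition}\label{prop:slide}
For every tuple $\kk$, the map $H$ is a bijection $\Slide(\kk)\to\Hyp(\kk)$. If $\kk$ is a composition of $n$, then $G$ is a bijection $\Slide(\kk)\to\Imp(\kk)$.
\end{proposition}

\begin{proof}
We prove the first statement by induction on $n$, together with the fact that siblings have distinct labels. For $n=0$, the only slide tree maps to the only element of $\Hyp(\emptyset)$, a black vertex joined to $b$ and $c$.

Let $T$ come from $(T',v,P)$. The children of $v_s$ are the members of $P_s$ and one vertex labeled $n$, namely $v_{s+1}$ or the leaf $n$. At every other internal vertex, the labels of the children are as in $T'$. So siblings still have distinct labels, and $H(T)$ is obtained from $H(T')$ by splitting the black vertex of $v$ along the labels of the blocks of $P$.

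By induction, $H$ is a bijection for $(k_1,\ldots,k_{n-1})$, and the labels identify the children of $v$ with the neighbors of its black vertex. Thus the triples of Lemma \ref{lem:step} correspond bijectively to the triples of Lemma \ref{lem:split}. By those two lemmas, $H$ is a bijection for $\kk$.

If $\kk$ is a composition of $n$, then $H(T)$ is $G(T)$ with each edge subdivided, so Lemma \ref{lem:subdivide} gives the second statement.
\end{proof}

\subsection{The sibling graph of a tournament tree}

Let $U$ be a trivalent tree in which $a$ and $b$ have a common neighbor. Deleting these three vertices leaves a binary tree $B$ on $\{c,1,\ldots,n\}$, and each such binary tree arises from exactly one $U$.

\begin{lemma}\label{lem:winner}
The lazy tournament of $U$ consists of one match at each internal vertex $v$ of $B$, and this match is won by $\rho(v)$.
\end{lemma}

\begin{proof}
Call a vertex of $B$ \textit{finished} once the edge above it is marked. We show that the following holds after each round.
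\begin{quote}
If $v$ is finished, then so are its children, and the mark above $v$ is $\min(v)$ if $v$ is a low child in $B$, and $\rho(v)$ otherwise.
\end{quote}
This holds at the start, when only the leaves are finished. Suppose it holds at some stage with an unfinished vertex. Call a vertex of $B$ \textit{ready} if it is unfinished and both its children are finished. The marks at a ready vertex $v$ are $\min(v)<\rho(v)$. The only other vertex with exactly two marked edges has marks $a$ and $b$. So the next match is played at the ready vertex $v$ with $\min(v)$ largest, and $\rho(v)$ wins it. Every unfinished vertex $u$ has a ready vertex weakly below it, and hence $\min(u)\leq\min(v)$.

If $v$ is a low child, its sibling $s$ has $\min(s)>\min(v)$, so $s$ is finished. The mark $\rho(s)$ above $s$ is larger than $\min(v)$ and different from $\rho(v)$. Thus the edge above $v$ is marked $\min(v)$.

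If $v$ is a high child, the edge above its parent is unmarked, and the edge above its sibling $s$ is either unmarked or marked $\min(s)<\min(v)$. If $v$ is the root of $B$, the two corresponding edges are marked $a$ and $b$. In both cases the edge above $v$ is marked $\rho(v)$.
\end{proof}

\subsection{Constructing the full bijection}

We can now prove the main theorem.

\begin{mainAgain}
Let $\kk$ be a composition of $n$. For each $T\in\Slide(\kk)$ there is exactly one $U\in\Tour(\kk)$ with $G(U)=G(T)$, and $T\mapsto U$ is a bijection from $\Slide(\kk)$ to $\Tour(\kk)$.
\end{mainAgain}

\begin{proof}
Let $U$ and $B$ be as above. By Lemma \ref{lem:winner}, the labeling by winners is $\rho$, so $G(U)$ is $R(B)$ with $b$ attached above the root. By Lemma \ref{lem:binary}, each improper tree on $\{c,1,\ldots,n\}$ is $R(B)$ for exactly one $U$, and the number of children of $i$ is the number of matches that $i$ wins. Hence $G$ is a bijection $\Tour(\kk)\to\Imp(\kk)$. By Proposition \ref{prop:slide}, $G$ is also a bijection $\Slide(\kk)\to\Imp(\kk)$.
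\end{proof}

Both inverse maps are explicit. To find the tournament tree with a given sibling graph, delete $b$ and repeatedly cut the edge from the root toward the smallest vertex, as in Lemma \ref{lem:binary}. To find the slide tree, subdivide the edges and contract at $n,n-1,\ldots,1$, as in Lemma \ref{lem:split}. This records the vertex and the partition to use at each step of the slide rule.

\subsection{An explicit example}

\begin{figure}[ht]
\centering
\tikzset{iv/.style={circle,draw,inner sep=1pt,font=\small\bfseries},
lf/.style={inner sep=1.5pt},
tp/.style={circle,fill,inner sep=1.2pt}}
\begin{tikzpicture}[baseline=0pt]
\node[lf] (a) at (0,0.7) {$a$};
\node[tp] (t) at (0,0) {};
\node[lf] (b) at (-0.7,-0.7) {$b$};
\node[iv] (p) at (0.7,-0.7) {6};
\node[iv] (q) at (0,-1.4) {5};
\node[iv] (r) at (1.6,-1.4) {6};
\node[lf] (l1) at (1.2,-2.1) {$1$};
\node[lf] (l6) at (2,-2.1) {$6$};
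\node[iv] (s) at (-0.5,-2.1) {3};
\node[lf] (l5) at (0.5,-2.1) {$5$};
\node[lf] (c) at (-1,-2.8) {$c$};
\node[iv] (u) at (0,-2.8) {4};
\node[iv] (w) at (-0.5,-3.5) {3};
\node[lf] (l4) at (0.5,-3.5) {$4$};
\node[lf] (l2) at (-1,-4.2) {$2$};
\node[lf] (l3) at (0,-4.2) {$3$};
\foreach \x/\y in {a/t,t/b,t/p,p/q,p/r,r/l1,r/l6,q/s,q/l5,s/c,s/u,u/w,u/l4,w/l2,w/l3}
  \draw (\x)--(\y);
\end{tikzpicture}
\hspace{1.8cm}
\begin{tikzpicture}[baseline=0pt]
\node[lf] (b) at (0,0.7) {$b$};
\node[lf] (l6) at (0,-0.1) {$6$};
\node[lf] (l1) at (0.8,-0.9) {$1$};
\node[lf] (l5) at (0,-0.9) {$5$};
\node[lf] (l3) at (0,-1.7) {$3$};
\node[lf] (l2) at (0.8,-2.5) {$2$};
\node[lf] (l4) at (0,-2.5) {$4$};
\node[lf] (c) at (0,-3.3) {$c$};
\foreach \x/\y in {b/l6,l6/l1,l6/l5,l5/l3,l3/l2,l3/l4,l4/c}
  \draw (\x)--(\y);
\end{tikzpicture}
\hspace{1.4cm}
\begin{tikzpicture}[baseline=0pt]
\node[lf] (a) at (0,0.7) {$a$};
\node[tp] (t) at (0,0) {};
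\node[lf] (b) at (-0.7,-0.7) {$b$};
\node[iv] (p) at (0.7,-0.7) {6};
\node[iv] (q) at (0,-1.4) {5};
\node[iv] (r) at (1.6,-1.4) {6};
\node[lf] (l1) at (1.2,-2.1) {$1$};
\node[lf] (l6) at (2,-2.1) {$6$};
\node[iv] (s) at (-0.5,-2.1) {3};
\node[lf] (l5) at (0.5,-2.1) {$5$};
\node[iv] (u) at (-1.2,-2.8) {4};
\node[iv] (w) at (0.2,-2.8) {3};
\node[lf] (c) at (-1.6,-3.5) {$c$};
\node[lf] (l4) at (-0.8,-3.5) {$4$};
\node[lf] (l2) at (-0.2,-3.5) {$2$};
\node[lf] (l3) at (0.6,-3.5) {$3$};
\foreach \x/\y in {a/t,t/b,t/p,p/q,p/r,r/l1,r/l6,q/s,q/l5,s/u,s/w,u/c,u/l4,w/l2,w/l3}
  \draw (\x)--(\y);
\end{tikzpicture}
\caption{A slide tree $T$ (left), a tournament tree $U$ (right), and their common sibling graph (center). Labels of internal vertices are circled.}
\label{fig:example}
\end{figure}

\begin{example}
Let $\kk=(0,0,2,1,1,2)$, and let $T$ be the slide tree in Figure \ref{fig:example}, which is taken from \cite[Section 2.4]{RB}. The table shows how $H(T)$ is built. Each black vertex is written as its list of neighbors, starting from the single black vertex $bc$.
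$$
\begin{array}{c|c|l}
\text{step} & \text{partition} & \text{black vertices after the step}\\ \hline
1 & bc & bc1\\
2 & bc1 & bc12\\
3 & b1\mid c\mid 2 & b13,\ c3,\ 23\\
4 & c\mid 3 & b13,\ c4,\ 34,\ 23\\
5 & b1\mid 3 & b15,\ 35,\ c4,\ 34,\ 23\\
6 & b\mid 5\mid 1 & b6,\ 56,\ 16,\ 35,\ c4,\ 34,\ 23
\end{array}
$$
The last row lists the edges of $G(T)$. After deleting $b$, we cut the edges $56$, $35$, and $34$ in turn, and then the three edges that remain. This gives the binary tree $((((c,4),(2,3)),5),(1,6))$, and so the tree $U$ in the figure. The winners in its lazy tournament are $3,6,4,3,5,6$, in that order, confirming that $U\in\Tour(\kk)$.
\end{example}

\section{The asymmetric multinomial recursion}\label{sec:recursion}

Let $\kk$ be a composition of $n\geq1$. Let $z$ be the largest index with $k_z=0$, or $z=c$ if there is none. For $j\in[n]$ with $j>z$, form a composition $\kk^{(j)}$ of $n-1$ as follows. If $k_j=1$, delete the $j$th entry. If $k_j>1$, lower that entry by $1$ and delete the $z$th entry. The coefficients of \cite{CGM} are determined by the value $1$ on the empty composition and the recursion
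$$\asym{n}{\kk}=\sum_{j>z}\asym{n-1}{\kk^{(j)}}.$$
In \cite[Section 4]{RB}, the main theorem is stated as a bijective form of this recursion on slide trees. We did not need such a bijection above, but sibling graphs provide one. It is a variant of one step of the Pr\"ufer code, and parallels the removal of the first match of a tournament in \cite{GGLtour}.

\begin{corollary}
There is an explicit bijection $\Slide(\kk)\to\bigsqcup_{j>z}\Slide(\kk^{(j)})$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:slide}, we may work with $\Imp$ in place of $\Slide$. Root all trees at $b$. In a tree on $X_n$ satisfying (I1), the largest leaf is $z$ and its parent $j$ lies in $[n]$. Condition (I2) requires $j>z$.

Fix $j>z$, and take a tree satisfying (I1) in which $j$ is the parent of $z$. Contract the edge between them, calling the merged vertex $z$ if $k_j=1$ and $j$ if $k_j>1$. After an order-preserving renaming of the vertices, this is a bijection onto the trees on $X_{n-1}$ that satisfy (I1) for $\kk^{(j)}$. Its inverse inserts $j$ in the edge above $z$ in the first case, and hangs $z$ from $j$ in the second.

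It remains to compare (I2), which says that each edge not at $b$ has a vertex below it that is smaller than its upper end. This holds for the contracted edge, as $z<j$. The name lost in the contraction is not the smallest in the subtree rooted at $j$: in the first case $z<j$, and in the second case there is another leaf below $j$, which is smaller than $z$. So every other edge keeps both the name of its upper end and the smallest vertex below it. Hence (I2) holds before the contraction if and only if it holds afterward.
\end{proof}

In particular, the equality $|\Slide(\kk)|=\asym{n}{\kk}$ follows with no use of geometry.

\end{document}
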